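\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,bm}

\def\C{{\cal C}}
\def\P{{\cal P}}
\def\eps{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The virial theorem and scale invariance\\ in stationary gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In flat space, the virial theorem equates the mass of a bound state with minus the integral of the energy-momentum tensor trace. Hence the trace part carries $1/4$ of the mass, and scale-invariant matter has no massive bound states. We extend this theorem to General Relativity, with explicit error bounds. The result holds for regular stationary asymptotically flat space-times of any shape and topology, without assuming that the spatial metric is nearly flat. Under a mild condition on the stresses, the relative error is at most a constant times the supremum of the gravitational potentials. For static bodies with non-negative pressures, we obtain the gravitational correction to the fraction $1/4$, with a bound that is optimal at first order in the redshift. We also prove, without spherical symmetry, that scale-invariant matter obeying the dominant energy condition can only be bound above a universal field strength. In the static case, the maximal redshift must exceed $e^{1/5}-1>0.22$. The proofs rest on an upper bound for the gradient term in Witten's mass formula.
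\end{abstract}

\section{Introduction}

The virial theorem expresses the balance of stresses in a bound system. In Newtonian gravity, it is the relation $2K+U=0$ between the kinetic and potential energies \cite{Collins}. In special relativity, it says that the integral of the stress tensor trace vanishes \cite{Laue}. Its Landau-Lifshitz form \cite{LL} is
\begin{equation}
M=-\int T\,d^3x,\qquad T=T^\mu_\mu\,,
\label{flat}
\end{equation}
where $M$ is the mass (we take $G=c=1$ and signature $(-,+,+,+)$). Gaite \cite{Gaite} derived Eq.~(\ref{flat}) as the condition of equilibrium under dilatations and studied its quantum version. The equation has two notable consequences. First, the trace part of the energy-momentum tensor carries one fourth of the mass, as Ji had observed for the nucleon \cite{Ji}. In massless QCD, this fourth is due to the trace anomaly. Second, matter with $T=0$ cannot form a massive bound state \cite{Deser,Gaite}. The interpretation of these flat-space results has since been examined in detail \cite{Lorce}.

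General Relativity was left open in Ref.~\cite{Gaite}, and there Eq.~(\ref{flat}) can fail completely. The Bartnik-McKinnon solitons \cite{BM} and the shells of massless particles of Ref.~\cite{AFT} have $T=0$ and $M>0$. The question is therefore how large a departure from Eq.~(\ref{flat}) a given gravitational field can sustain.

Several virial theorems with gravity are known. Some are low-order expansions \cite{Chandra,Astesiano}, and others require spatial symmetries \cite{Calogero,Giulini,Herdeiro}. The closest to ours is the exact identity of Gourgoulhon and Bonazzola \cite{GB}, valid for stationary space-times. It contains terms of indefinite sign, quadratic in the spatial connection relative to a flat background. To turn it into an estimate, one needs control of the spatial metric. As regards matter with $T\ge0$, Hod \cite{Hod} proved that static spherical configurations must reach $2m/r\ge2/3$. Andr\'easson and Riojas \cite{AR} have recently extended this bound and shown that it is sharp. Both proofs use the radial equilibrium equation. To our knowledge, neither an error bound for Eq.~(\ref{flat}) in terms of the redshift nor a universal minimum redshift for traceless matter has been obtained without spatial symmetry.

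Here we obtain both, by deriving the necessary control of the spatial geometry from the field equations. We employ Witten's spinor \cite{Witten,PT,Bartnik}, and we borrow three further ideas. Bray and Finster \cite{BF} related the curvature to derivatives of this spinor, Shi and Tam \cite{ST} used it with scalar curvature of indefinite sign, and Carron \cite{Carron} studied manifolds whose Ricci curvature has a small Green potential. Positive mass arguments need a lower bound on the gradient of the spinor. Our main step is an \emph{upper} bound.

In Sec.~\ref{GR}, we prove a virial inequality, Eq.~(\ref{main}), that requires no energy condition and no smallness. In Sec.~\ref{mass}, we bound its error by the gravitational potentials. This yields the general relativistic form of Eq.~(\ref{flat}), Eq.~(\ref{LLGR}), and the correction to the one-fourth rule. Section~\ref{scale} is devoted to scale-invariant matter.

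\section{The virial theorem in General Relativity}
\label{GR}

By a bound state we mean a smooth, stationary, asymptotically flat space-time without horizons or ergoregions. Its metric can be written as
\begin{equation}
ds^2=-e^{2\nu}(dt+A_i\,dx^i)^2+e^{-2\nu}h_{ij}\,dx^idx^j .
\label{metric}
\end{equation}
The fields $\nu$, $\bm A$ and $h$ live on a connected oriented three-manifold without boundary. It is the union of a compact set, of arbitrary topology, and one Euclidean end. On the end, we impose the usual rest-frame conditions
\begin{equation}
\nu+M/r,\quad A_i\,,\quad h_{ij}-\delta_{ij}\;=\;O(r^{-1-\alpha}),\qquad 0<\alpha<1,
\label{decay}
\end{equation}
with each derivative gaining one power of $1/r$. The absence of a $1/r$ term in $h$ expresses the equality of the Komar and ADM masses \cite{Beig}. We take $t$ harmonic, which means $\dv\bm A=0$ and is achieved by adding a function of position to $t$. In the static case, $\bm A=0$.

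From now on, norms, derivatives and curvatures refer to $h$. Integrals are taken over all space with the volume element of $h$, unless another one is shown. The norm of a tensor is the square root of the sum of its squared orthonormal components.

Let $\rho$, $\bm J$ and $S_{ij}$ be the energy density, momentum density and stress measured by the stationary observers, each multiplied by $e^{-2\nu}$. With $S=S^i_i$, we have
$$
\int T\sqrt{-g}\,d^3x=\int(S-\rho).
$$
Introduce the gravitoelectric field, the gravitomagnetic field and the active density,
$$
\bm E=-\nabla\nu,\qquad \bm H=\tfrac12e^{2\nu}\curl\bm A,\qquad \sigma=4\pi(\rho+S).
$$
Einstein's equations are then (Ref.~\cite{BS}, Eqs.~(2.46), (2.40) and (2.48), written in terms of $h$)
\begin{align}
\Delta\nu&=\sigma-2H^2,\label{E1}\\
\curl(e^{2\nu}\bm H)&=8\pi e^{2\nu}\bm J,\label{E2}\\
R_{ij}&=2E_iE_j+2H_iH_j+8\pi(S_{ij}-Sh_{ij}).\label{E3}
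\end{align}
The last one says that the Einstein tensor of $h$ is $G_{ij}=8\pi\Theta_{ij}$, where
\begin{equation}
\Theta_{ij}=S_{ij}+\frac1{4\pi}\Big[E_iE_j+H_iH_j-\tfrac12(E^2+H^2)h_{ij}\Big]
\label{Theta}
\end{equation}
is the \emph{total} stress tensor of matter and gravity. In analogy with Newtonian theory, let us define
\begin{equation}
2K=\int S,\qquad U=-\frac1{8\pi}\int(E^2+H^2),\qquad\text{so that}\quad \int\tr\Theta=2K+U .
\label{KU}
\end{equation}
Integration of Eq.~(\ref{E1}) gives $4\pi M=\int(\sigma-2H^2)$, and hence the exact relation
\begin{equation}
M+\int T\sqrt{-g}\,d^3x=2(2K+U)+\frac1{4\pi}\int(E^2-H^2).
\label{exact}
\end{equation}
Thus, both the Newtonian and the Landau-Lifshitz theorems depend on the size of $\int\tr\Theta$.

The tensor $\Theta$ is covariantly conserved. In flat space, we would contract its divergence with the dilatation vector $x^i$ and conclude that $\int\tr\Theta=0$. A curved space has no dilatation vector in general, and we shall use a harmonic spinor instead.

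\subsection{Spinor formulation}
\label{spin}

Every oriented three-manifold carries spinors. Let $\gamma_i$ be anti-Hermitian matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and let $D=\gamma_i\nabla_i$ be the Dirac operator. A dot between spinors denotes the real part of their Hermitian product. We also let $D$ act on vector-spinors $\eta=(\eta_1,\eta_2,\eta_3)$, with $\nabla$ acting on the vector index as well. The Weitzenb\"ock formulas are \cite[\S\,II.8]{LM}
$$
D^2=\nabla^*\nabla-\tfrac12\tr G\quad\text{(spinors)},\qquad
D^2=\nabla^*\nabla+\C\quad\text{(vector-spinors)},
$$
where we have used $R=-2\tr G$, and $\C=R/4+\frac12\gamma_i\gamma_j\otimes R(e_i,e_j)$.

In three dimensions the Riemann tensor, and therefore $\C$, is linear in $G$. In a frame in which $G=\diag(\lambda_1,\lambda_2,\lambda_3)$, the curvature operator is diagonal, and the sectional curvatures are $\sec_{23}=-\lambda_1$, etc. It follows that
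$$
(\C\eta)_i=\frac R4\,\eta_i+\sum_{j\ne i}\sec_{ij}\gamma_i\gamma_j\eta_j\,.
$$
In terms of $\zeta_i=\gamma_i\eta_i$ (no sum), for which $|\zeta|=|\eta|$, this gives
\begin{equation}
\eta\cdot\C\eta=-\tfrac12(\lambda_1+\lambda_2+\lambda_3)|\zeta|^2
+2(\lambda_1\,\zeta_2\cdot\zeta_3+\lambda_2\,\zeta_3\cdot\zeta_1+\lambda_3\,\zeta_1\cdot\zeta_2).
\label{C}
\end{equation}

For the rest of this subsection, suppose that there is a $c>0$ such that
\begin{equation}
\int|D\eta|^2\ge c\int|\nabla\eta|^2
\label{coercive}
\end{equation}
for all compactly supported spinors and vector-spinors. We shall verify this condition whenever we need it.

It implies that the fields $D\eta$ are dense in $L^2$. Indeed, a field $\chi\in L^2$ orthogonal to all of them is smooth and satisfies $D\chi=0$. Take cutoffs $\theta_n$ that equal one on an exhausting sequence of compact sets, with $\sup|\nabla\theta_n|\to0$. Then Eq.~(\ref{coercive}) gives $c\int|\nabla(\theta_n\chi)|^2\le\int|\nabla\theta_n|^2|\chi|^2\to0$. So $\chi$ is parallel, and it must vanish because the volume is infinite.

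We now construct Witten's spinor in the standard way \cite{PT,Bartnik}. Let $\psi_0$ be a smooth spinor that, on the end, has unit norm and constant components in an asymptotically Cartesian frame. By Eq.~(\ref{decay}), $\nabla\psi_0=O(r^{-2-\alpha})$. Choose compactly supported $\eta_n$ with $D\eta_n\to-D\psi_0$ in $L^2$. By Eq.~(\ref{coercive}) and the Sobolev inequality, $\nabla\eta_n$ converges in $L^2$ and $\eta_n$ converges in $L^6$. The limit $\psi$ of $\psi_0+\eta_n$ is smooth and solves $D\psi=0$. Interior elliptic estimates on unit balls show that $|\psi|\to1$ at infinity.

When the Weitzenb\"ock formula is integrated for $\psi_0+\eta_n$, the surface term is $O(r^{-\alpha})$ and vanishes at infinity. Since $G=O(r^{-3-\alpha})$, we can let $n\to\infty$ and obtain Witten's identity for a metric of zero mass:
\begin{equation}
w\equiv\int|\nabla\psi|^2=\frac12\int|\psi|^2\tr G .
\label{W1}
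\end{equation}
This is a weighted virial identity, with $w$ as remainder.

To bound $w$ from above, we regard $\nabla\psi$ as a vector-spinor. Commuting derivatives and using $D\psi=0$, we find
$$
F_j\equiv(D\nabla\psi)_j=\tfrac12R_{jk}\gamma_k\psi .
$$
Since $R_{jk}=G_{jk}-h_{jk}\tr G$, we have $|R_{jk}|^2=|G|^2+(\tr G)^2\le4|G|^2$. Hence
\begin{equation}
|F|\le|G|\,|\psi|,\qquad
2F\cdot\eta=\psi\cdot\big[(\lambda_2+\lambda_3)\zeta_1+(\lambda_3+\lambda_1)\zeta_2+(\lambda_1+\lambda_2)\zeta_3\big].
\label{F}
\end{equation}
Now, $w$ is the supremum of $\int(2\nabla\psi\cdot\chi-|\chi|^2)$ over any dense set of fields $\chi\in L^2$. Taking $\chi=D\eta$ and integrating by parts,
\begin{equation}
w=\sup_\eta\int\big(2F\cdot\eta-|D\eta|^2\big)
=\sup_\eta\int\big(2F\cdot\eta-\eta\cdot\C\eta-|\nabla\eta|^2\big),
\label{W2}
\end{equation}
where $\eta$ ranges over compactly supported vector-spinors. The remainder is thus expressed through the total stress tensor, with no derivatives of it.

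We shall combine Eq.~(\ref{W2}) with Hardy's inequality. For any vector field $\bm X$ and any compactly supported spinor or vector-spinor $\eta$,
\begin{equation}
\int|\nabla\eta|^2\ge\int(\dv\bm X-X^2)\,|\eta|^2,
\label{Hardy}
\end{equation}
as follows by expanding $\int|\nabla\eta+\bm X\otimes\eta|^2\ge0$.

\subsection{The virial inequality}
\label{ineq}

Let $\P$ be the Green operator of $-\Delta$ with zero values at infinity. Its kernel is positive and symmetric. If a smooth function $v$ tends to zero at infinity and $\Delta v$ is integrable, then $v=-\P\Delta v$, as one sees by exhausting space with compact domains. We define the dimensionless number
\begin{equation}
\kappa=\sup\P|G|=8\pi\sup\P|\Theta| .
\label{kappa}
\end{equation}
Up to a factor of two, it is the greatest depth of the potential that $|\Theta|$ would produce as a mass density. It is finite by Eq.~(\ref{decay}).

Suppose first that $0<\sqrt3\,\kappa\le3/10$. Taking $\bm X=-\nabla\ln\P|G|$ in Eq.~(\ref{Hardy}), we get
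\begin{equation}
\int|G|\,|\eta|^2\le\kappa\int|\nabla\eta|^2 .
\label{HardyG}
\end{equation}
The last term of Eq.~(\ref{C}) is given by a traceless symmetric $3\times3$ matrix of norm $\sqrt2\,|G|$, whose eigenvalues are at most $2|G|/\sqrt3$ in modulus. As $|\tr G|\le\sqrt3\,|G|$, both $\C$ and $-\frac12\tr G$ are bounded below by $-\frac76\sqrt3\,|G|$. Therefore, Eq.~(\ref{coercive}) holds with $c=1-\frac76\cdot\frac3{10}=\frac{13}{20}$, and $\psi$ exists.

Let $I=\int|G|\,|\psi|^2$. From Eqs.~(\ref{F}), (\ref{W2}) and (\ref{HardyG}),
\begin{equation}
w\le\sup_\eta\int|G|\Big(2|\psi|\,|\eta|-\frac{13}{20\kappa}|\eta|^2\Big)\le\frac{20}{13}\,\kappa I .
\label{wbound}
\end{equation}

It remains to remove the weight $|\psi|^2$ from Eq.~(\ref{W1}). The Weitzenb\"ock formula gives $\Delta|\psi|^2=2|\nabla\psi|^2-|\psi|^2\tr G$, so
$$
|\psi|^2-1=\P\big(|\psi|^2\tr G-2|\nabla\psi|^2\big).
$$
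This has two consequences. First, $\sup|\psi|^2\le1+\sqrt3\,\kappa\sup|\psi|^2$, whence $|\psi|^2\le10/7$ and $I\le\frac{10}7\int|G|$. Second, by the symmetry of $\P$,
$$
\int|G|\,\big||\psi|^2-1\big|\le\kappa\,(\sqrt3\,I+2w).
$$
Putting these estimates together with Eqs.~(\ref{W1}) and (\ref{wbound}),
$$
\Big|\int\tr G\Big|\le2w+\sqrt3\,\kappa\,(\sqrt3\,I+2w)
\le\frac{13}{5}\,w+3\kappa I\le7\kappa I\le10\,\kappa\int|G| .
$$
If $\sqrt3\,\kappa>3/10$, then $10\kappa>\sqrt3$, and the same bound follows from $|\tr G|\le\sqrt3\,|G|$. If $\kappa=0$, then $G=0$. We have proved that \emph{every bound state satisfies}
\begin{equation}
|2K+U|=\Big|\int\tr\Theta\Big|\le10\,\kappa\int|\Theta| .
\label{main}
\end{equation}
This is the virial theorem in General Relativity, in its most general form. The positive and negative stresses must cancel, up to a fraction $10\kappa$ of their total magnitude.

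No energy condition has been used. In particular, $T_{\mu\nu}$ can be a renormalized expectation value that includes the trace anomaly, provided that the solution of the semiclassical Einstein equations is smooth and satisfies Eq.~(\ref{decay}).

The power of $\kappa$ in Eq.~(\ref{main}) cannot be raised. Take $\nu=0$, $\bm A=0$ and $h_{ij}=(1+s\phi)^4\delta_{ij}$, with $\phi\ne0$ of compact support, and define $T_{\mu\nu}$ by Einstein's equations. Then $\int R=8s^2\int|\partial\phi|^2d^3x$, whereas $\kappa$ and $\int|G|$ are both $O(s)$.

\section{The mass and the energy-momentum tensor trace}
\label{mass}

We now replace $\kappa$ with the size of the gravitational potentials,
\begin{equation}
\eps=\max\big(\sup|\nu|,\ \sup|\bm A|\big).
\label{eps}
\end{equation}
For this purpose, we assume that the active density dominates the stress and the momentum density; namely, for some constant $k\ge1$,
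\begin{equation}
|S_{ij}|\le k\,(\rho+S),\qquad|\bm J|\le k\,(\rho+S).
\label{matter}
\end{equation}
The dominant energy condition implies $|\bm J|\le\rho$ and $|p_i|\le\rho$, where $p_i$ are the eigenvalues of $S_{ij}$. Under this condition, one can take $k=\sqrt3$ if $S\ge0$, and $k=1$ if either all $p_i\ge0$ or $T\ge0$.

In the static case, $\Delta\nu=\sigma\ge0$ implies $\nu\le0$. Then $\eps=\ln(1+z)$, where $z$ is the largest redshift from a point at rest to infinity. Notice that $\eps$ involves no derivatives and no comparison of $h$ with a flat metric.

Our method is to construct a small function whose Laplacian dominates $|G|$. Equation (\ref{E1}) gives
\begin{equation}
\Delta(\nu+\nu^2)\ge(1-2\eps)\,\sigma+2E^2-2(1+2\eps)H^2 .
\label{lap1}
\end{equation}
To compensate for the last term, we use Bochner's formula with $\dv\bm A=0$,
$$
\Delta A^2=2|\nabla\bm A|^2+2R_{ij}A^iA^j-2\bm A\cdot\curl\curl\bm A .
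$$
Its first term is at least $|\curl\bm A|^2=4e^{-4\nu}H^2$. By Eqs.~(\ref{E3}) and (\ref{matter}), the eigenvalues of $R_{ij}$ are at least $-8\pi\sqrt2\,|S_{ij}|\ge-2\sqrt2\,k\sigma$. By Eq.~(\ref{E2}),
$$
\curl\curl\bm A=e^{-2\nu}\,(16\pi\bm J+8\bm E\times\bm H),
$$
whose norm is at most $4e^{2\eps}(k\sigma+E^2+H^2)$. Therefore,
\begin{equation}
\Delta A^2\ge4e^{-4\eps}H^2-4\sqrt2\,k\eps^2\sigma-8\eps e^{2\eps}(k\sigma+E^2+H^2).
\label{lap2}
\end{equation}

Suppose that $k\eps\le1/23$. In the sum of Eqs.~(\ref{lap1}) and (\ref{lap2}), the coefficients of $\sigma$, $E^2$ and $H^2$ are then greater than $0.52$, $1.6$ and $0.8$, respectively. Hence $\Phi=\nu+\nu^2+A^2$ satisfies
\begin{equation}
\Delta\Phi\ge\tfrac12(\sigma+E^2+H^2).
\label{Phi}
\end{equation}
On the other hand, Eq.~(\ref{Theta}) gives
$$
|G|\le2k\sigma+\sqrt3\,(E^2+H^2)\le2k\,(\sigma+E^2+H^2)\le4k\,\Delta\Phi .
$$
The function $\Phi$ tends to zero at infinity, its gradient has flux $4\pi M$ there, and $\Phi\ge-\eps$. Consequently,
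\begin{equation}
\kappa\le4k\eps,\qquad\int(\sigma+E^2+H^2)\le8\pi M,\qquad\int|\Theta|\le2kM .
\label{three}
\end{equation}
Inserting the first bound in Eq.~(\ref{main}), we obtain
\begin{equation}
|2K+U|\le40\,k\eps\int|\Theta| .
\label{main2}
\end{equation}
This inequality actually holds for \emph{every} $\eps$, because $40k\eps>\sqrt3$ when $k\eps>1/23$.

Still assuming $k\eps\le1/23$, we can bound the field terms of Eq.~(\ref{exact}). Integration by parts, with Eqs.~(\ref{E1}), (\ref{E2}) and (\ref{three}), gives
\begin{align*}
\int E^2&=-\int\nu\,\Delta\nu\le\eps\int(\sigma+2H^2)\le16\pi\eps M,\\
\int H^2&=4\pi\int e^{2\nu}\bm A\cdot\bm J\le e^{2\eps}k\eps\int\sigma\le16\pi k\eps M .
\end{align*}
The right-hand side of Eq.~(\ref{exact}) is thus at most $(160k^2+4k)\,\eps M$ in modulus. So \emph{every bound state that fulfills Eq.~(\ref{matter}), with $k\eps\le1/23$, satisfies}
\begin{equation}
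\Big|M+\int T\sqrt{-g}\,d^3x\Big|\le164\,k^2\eps\,M .
\label{LLGR}
\end{equation}
This is the Landau-Lifshitz theorem with gravity. The constant does not depend on the shape of the system, the number of its components or the length scales present in it. Equation (\ref{flat}) is recovered as $\eps\to0$.

\subsection{Gravitational correction to the one-fourth rule}
\label{quarter}

The trace part $Tg^{\mu\nu}/4$ of the energy-momentum tensor has energy density $-T/4$ for every observer. Its energy, referred to infinity, is
$$
M_T=-\frac14\int T\sqrt{-g}\,d^3x .
$$
For matter described by massless QCD, $M_T$ is the contribution of the trace anomaly. Equation (\ref{LLGR}) says that
\begin{equation}
\Big|\frac{M_T}M-\frac14\Big|\le41\,k^2\eps .
\label{q1}
\end{equation}

We can say more when the dominant energy condition holds and all $p_i\ge0$. Then $k=1$ and $|S_{ij}|\le S$, so $\int|\Theta|\le2K+\sqrt3\,|U|$. For $\eps<1/40$, Eq.~(\ref{main2}) yields
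\begin{equation}
\frac{1-70\eps}{1+40\eps}\,|U|\le2K\le\frac{1+70\eps}{1-40\eps}\,|U| .
\label{Newton}
\end{equation}
This is the Newtonian virial theorem, now with a rigorous error in the full theory. The error is relative to $|U|$, which is itself $O(\eps M)$.

If the state is also static, Eq.~(\ref{exact}) reduces to $M_T=M/4-K$. Therefore,
\begin{equation}
M_T=\frac M4-\frac{|U|}2\,\big[1+O(\eps)\big],
\label{q2}
\end{equation}
with the error bounded by Eq.~(\ref{Newton}). Moreover, $8\pi|U|=-\int\nu\sigma\le4\pi\eps M$. Hence, \emph{for static states with non-negative pressures that obey the dominant energy condition and have $\eps<1/40$,}
\begin{equation}
\frac14\Big(1-\eps\,\frac{1+70\eps}{1-40\eps}\Big)\le\frac{M_T}M\le\frac14\,.
\label{q3}
\end{equation}

The coefficient of the term linear in $\eps$ is optimal. Consider a thin spherical shell of radius $r_0$ with flat interior, obtained as a limit of smooth shells with only tangential pressure. With $N=e^{-\eps}$, its mass is $M=r_0(1-N^2)/2$, and its proper mass is $r_0(1-N)$, so $\int\rho=Nr_0(1-N)$. Then $2K=M-\int\rho=M\tanh(\eps/2)$, and
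\begin{equation}
\frac{M_T}M=\frac14\Big(1-2\tanh\frac\eps2\Big)=\frac14\big[1-\eps+O(\eps^3)\big].
\label{shell}
\end{equation}

\section{Scale invariance in the strong-field domain}
\label{scale}

Scale-invariant matter, such as classical Maxwell or Yang-Mills fields or a gas of massless particles, has $T=0$. More generally, let $T\ge0$ and assume the dominant energy condition, so that $k=1$. If $\eps<1/164$, Eq.~(\ref{LLGR}) gives $M\le164\,\eps M$, while Eq.~(\ref{three}) gives $M\ge0$. Hence $M=0$, and Eq.~(\ref{three}) forces $\sigma$, $\bm E$, $\bm H$ and $G$ to vanish, so space-time is flat. In other words, \emph{every non-flat bound state of such matter, rotating or not, has}
\begin{equation}
\eps\ge1/164 .
\label{gap1}
\end{equation}

For static states, a direct use of Eq.~(\ref{W2}) gives a much larger constant. We only assume that
\begin{equation}
p_i\le\rho\quad(i=1,2,3),\qquad S\ge\rho ,
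\label{static}
\end{equation}
the latter being the condition $T\ge0$. These inequalities imply $\rho\ge0$ and $0\le\sigma\le8\pi S\le\frac32\sigma$. If $\nu\equiv0$, then $\sigma=0$, the matter vanishes and space-time is flat. Otherwise, $\nu<0$ everywhere, by the strong maximum principle. Let us suppose that $-1/5\le\nu<0$ and derive a contradiction.

In Eq.~(\ref{Hardy}), take $\bm X=f(\nu)\nabla\nu$, with $f=\sqrt7\cot(-\sqrt7\,\nu)$. Since $f'=7+f^2$ and $f\ge\sqrt7\cot(\sqrt7/5)>9/2$, we get
\begin{equation}
\int|\nabla\eta|^2\ge\int\Big(\frac92\,\sigma+7E^2\Big)|\eta|^2 .
\label{Hardy2}
\end{equation}

Next, we decompose the total stress at each point. Let $e_i$ be orthonormal eigenvectors of $S_{ij}$, and let $n$ be a unit vector along $\bm E$. Then
\begin{equation}
G=\sum_{i=1}^3\beta_i\,(h-2e_i\otimes e_i)+E^2\,(2n\otimes n-h)+\beta_0\,h ,
\label{split}
\end{equation}
where
$$
\beta_i=4\pi(\rho-p_i)\ge0,\qquad\beta_0=4\pi(S-\rho)\ge0,\qquad\beta_1+\beta_2+\beta_3+2\beta_0=\sigma .
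$$
Both $\C$ and $F$ are linear in $G$, so each term of Eq.~(\ref{split}) can be treated in its own eigenframe. Let $\xi_\pm=\zeta_1\pm(\zeta_2+\zeta_3)$, and note that $|\xi_\pm|^2\le3|\zeta|^2$. For the three types of terms, Eqs.~(\ref{C}) and (\ref{F}) give
$$
\begin{array}{c|c|c}
G&\eta\cdot\C\eta&2F\cdot\eta\\ \hline
\diag(-1,1,1)&\frac12|\zeta|^2-|\xi_-|^2&2\psi\cdot\zeta_1\\[2pt]
\diag(1,-1,-1)&-\frac12|\zeta|^2+|\xi_-|^2&-2\psi\cdot\zeta_1\\[2pt]
\diag(1,1,1)&-\frac52|\zeta|^2+|\xi_+|^2&2\psi\cdot\xi_+
\end{array}
$$
In particular, $\C\ge-\frac52\sigma-\frac12E^2$. We also have $-\frac12\tr G=\frac12E^2-4\pi S\ge-\frac34\sigma$. By Eq.~(\ref{Hardy2}), condition (\ref{coercive}) holds with $c=4/9$, so the results of Sec.~\ref{spin} apply.

Insert Eq.~(\ref{Hardy2}) in Eq.~(\ref{W2}). According to the expression for $\sigma$, the three types of terms receive the additions $-\frac92|\zeta|^2$, $-7|\zeta|^2$ and $-9|\zeta|^2$, respectively. We maximize each one over $\zeta$, resolving $\zeta$ along $(1,\pm1,\pm1)$ and its orthogonal complement. The vector $(1,0,0)$ has squared components $1/3$ and $2/3$ in this decomposition, so
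\begin{align*}
2\psi\cdot\zeta_1-5|\zeta|^2+|\xi_-|^2&\le\Big(\frac16+\frac2{15}\Big)|\psi|^2=\frac3{10}|\psi|^2,\\
-2\psi\cdot\zeta_1-\frac{13}2|\zeta|^2-|\xi_-|^2&\le\Big(\frac2{57}+\frac4{39}\Big)|\psi|^2\le\frac7{50}|\psi|^2,\\
2\psi\cdot\xi_+-\frac{13}2|\zeta|^2-|\xi_+|^2&\le\frac6{19}|\psi|^2\le2\cdot\frac3{10}|\psi|^2 .
\end{align*}
Adding the terms, we obtain
\begin{equation}
w\le\frac3{10}\,a+\frac7{50}\,b,\qquad\text{where}\quad a=\int\sigma|\psi|^2,\quad b=\int E^2|\psi|^2 .
\label{i}
\end{equation}
On the other hand, $\tr G=8\pi S-E^2\ge\sigma-E^2$, so Eq.~(\ref{W1}) implies
\begin{equation}
a\le2w+b .
\label{ii}
\end{equation}

A third relation follows from the refined Kato inequality \cite{CGH}, whose proof here is short. In a frame with $e_1=n$, the equation $D\psi=0$ gives $|\nabla_1\psi|^2\le2|\nabla_2\psi|^2+2|\nabla_3\psi|^2$, that is, $|\nabla_n\psi|^2\le\frac23|\nabla\psi|^2$. We integrate $b$ by parts, with a surface term that vanishes by Eq.~(\ref{decay}), and use $|\nu|\le1/5$:
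$$
b=-\int\nu\,\big(\sigma|\psi|^2+\nabla\nu\cdot\nabla|\psi|^2\big)
\le\frac15\Big(a+2\sqrt{\tfrac23\,bw}\Big)
\le\frac15\Big(a+\frac56\,b+\frac45\,w\Big).
$$
With Eq.~(\ref{ii}), this gives $b\le\frac{84}{95}w\le\frac9{10}w$. Equations (\ref{i}) and (\ref{ii}) then yield
$$
w\le\frac35\,w+\frac{11}{25}\,b\le\frac{249}{250}\,w .
$$
Hence $w=b=0$. The spinor is parallel and has unit norm, so $\bm E=0$ and $\nu\equiv0$, which is the desired contradiction.

We conclude that \emph{every non-flat static bound state that fulfills Eq.~(\ref{static}) has maximal redshift}
\begin{equation}
z>e^{1/5}-1>0.22 .
\label{gap2}
\end{equation}
This applies, in particular, to static Einstein-Yang-Mills solitons of any compact gauge group and to static clusters of massless particles, whatever their shape. We do not claim that the constant is optimal. For comparison, the thin shell of Eq.~(\ref{shell}) becomes traceless at $z=2$.

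\section{Conclusions}

The flat-space virial theorem follows from the existence of dilatations. A gravitational field removes them, but the balance of stresses survives in a quantitative form. The integrated trace of the total stress tensor is bounded by Eq.~(\ref{main}) for every regular stationary bound state. This one inequality leads both to the Landau-Lifshitz theorem, Eq.~(\ref{LLGR}), and to the Newtonian theorem, Eq.~(\ref{Newton}). In each case the error is controlled by the supremum of the potentials, with no hypothesis of near flatness on the spatial metric.

The two consequences of the flat theorem change accordingly. The trace part of the energy-momentum tensor, which is the trace anomaly in massless QCD, carries one fourth of the mass up to the error in Eq.~(\ref{q1}). For static bodies with non-negative pressures, its energy is lowered by half the magnitude of the gravitational potential energy, to leading order. Scale-invariant matter, which cannot be bound in flat space, cannot be bound by an arbitrarily weak gravitational field either. This fact was known in spherical symmetry, where the sharp compactness bounds of Refs.~\cite{Hod,AR} are available. Equations (\ref{gap1}) and (\ref{gap2}) establish it without any spatial symmetry.

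Our results are restricted to stationary metrics without horizons or ergoregions, so they do not cover time averages of radiating systems. That extension remains open, and so does the optimal constant in Eq.~(\ref{gap2}).

\end{document}
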